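\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\underw}{{\underline{w}}}

\begin{document}


\title{Virtually geometric words without Whitehead's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Manning's criterion for a
collection of words to fail to be virtually geometric. The proof shows
that if the Whitehead graph of a virtually geometric collection is
connected and has no cut vertex, then it is planar.
\end{abstract}

\maketitle

\section{Definitions and introduction}

Let $H$ be a $3$--dimensional handlebody, and let $\underw$ be a finite
collection of nontrivial conjugacy classes in the free group
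$F=\pi_1(H)$.

\begin{definition}
The collection $\underw$ is \emph{geometric} if its members are
represented in $H$ by disjoint simple closed curves on $\partial H$.
\end{definition}

Every automorphism of $F$ is induced by a homeomorphism of $H$, so it
does not matter how the free group is identified with $\pi_1(H)$.

\begin{definition}
Let $H'\to H$ be a finite cover, with group $F'<F$. For each $g\in F$
whose class belongs to $\underw$, take the $F'$--conjugacy class of the
least positive power of $g$ lying in $F'$. These classes form the
\emph{lift} $\underw_{F'}$. We call $\underw$ \emph{virtually
geometric} if $\underw_{F'}$ is geometric in $H'$ for some finite cover
$H'$.
\end{definition}

In an early version of \cite{GW}, Gordon and Wilton asked whether all
words are virtually geometric. Manning showed that they are not. By
\cite[Theorem 4.1]{Man}, a collection cannot be virtually geometric if
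its Whitehead graph is non-planar, $k$--valent and $k$--edge-connected
for some $k\geq 3$. We reprove this in Section \ref{s:examples}
(Corollary \ref{c:manning}). In place of the last two hypotheses we
need only that the graph is connected and has no cut vertex (Theorem
\ref{t:main}).

The idea is to lift the curves to the universal cover of $H$, where they
draw a finite graph on the boundary of a large ball. We color the
vertices of this graph by their direction from the center. Each color
class is connected, and contracting the classes exhibits the Whitehead
graph as a minor.

\begin{remark}
Manning's proof also finds the Whitehead graph as a minor of a larger
graph. It depends on Zieschang's theorem \cite{Zie} that a geometric
collection has a planar Whitehead graph with respect to any minimal disk
system. To produce a minimal system in each finite cover, it uses peak
reduction \cite{HL} and a study of edge-connectivity under splicing.

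A second approach goes through the \emph{decomposition space}, a
quotient of the Cantor set $\partial F$ introduced by Otal \cite{Ota},
who related its planarity to that of Whitehead graphs. Cashen
\cite{Cas} proved that $\underw$ is virtually geometric exactly when
this space is planar; see also \cite{CMan}.

Theorem \ref{t:main} belongs to this circle of ideas, and the novelty we
claim is in the proof rather than the statement. The proof uses none of
the results just quoted. It never changes the disk system or moves the
curves into minimal position, and it needs no topology on $\partial F$.
\end{remark}

\begin{remark}
The description of Whitehead graphs by axes in a tree is standard; see
\cite{CMac}. The induction in Lemma \ref{l:connected} is a version of
the known argument by which the absence of cut vertices gives
connectedness at infinity. See \cite{Ota}, \cite[Section 3]{Bow}, and,
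for the connectedness of the part lying in a single direction,
\cite[Section 6]{CU}. Here that argument is applied directly to the
curves on the boundary, which Lemma \ref{l:far} makes possible.
\end{remark}

\section{Whitehead graphs}

Fix a \emph{complete system of disks} $\mathcal{C}$, that is, a family of
disjoint properly embedded disks cutting $H$ into a ball. Let
$x_1,\ldots,x_n$ be the dual basis of $F$, and write the members of
$\underw$ as cyclically reduced words in this basis. The
\emph{Whitehead graph} $W=W(\underw,\mathcal{C})$ has the $2n$ letters
$x_i^{\pm1}$ as vertices. It has one edge joining $x^{-1}$ to $y$ for
each occurrence of a letter $x$ followed cyclically by a letter $y$. We
call a graph \emph{$2$--connected} if it is connected and stays
connected when any one vertex is deleted.

Let $U$ be the universal cover of $H$. The lifted disks cut $U$ into
closed balls $B_v$, indexed by the vertices $v$ of the dual tree $T$.
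This tree is the Cayley graph of $F$. By an \emph{axis} we always mean
the axis in $T$ of an element whose conjugacy class belongs to
$\underw$.

For a vertex $v$ of $T$, let $W_v$ be the simple graph on the neighbors
of $v$ in which $u$ and $u'$ are adjacent when some axis passes through
$u,v,u'$ consecutively. An axis passes through $vx^{-1},v,vy$ exactly
when $xy$ or its inverse occurs in one of the cyclic words. Hence
\begin{center}
\emph{every $W_v$ is a copy of $W$ with parallel edges merged.}
\end{center}
Merging parallel edges affects neither planarity nor
$2$--connectedness.

Choose a root $o$ of $T$, so that we may speak of parents, children, and
the \emph{depth} $|v|=d(o,v)$. For $v\neq o$, let $T_v$ be the subtree
spanned by $v$ and its descendants, and let $U_v$ be the union of the
corresponding balls. The ball $B_v$ meets the ball of its parent in a
disk $D_v$, which separates $U_v$ from the rest of $U$.

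\section{Coloring}\label{s:coloring}

The neighbors of $o$ will be called \emph{colors}. If $x$ is one of
them, we give the color $x$ to every vertex and every end of $T_x$.

Throughout this section $\underw$ is virtually geometric. Choose a finite
cover $H'$ and disjoint curves on $\partial H'$ representing
$\underw_{F'}$, transverse to the lifted disks. The components of their
preimage in $U$ are disjoint lines in $\partial U$, which we call
\emph{strands}. The disks cut the curves into finitely many arcs, so
each ball $B_v$ meets the union of the strands in finitely many arcs.

Each strand is translated along itself by a positive power of some $g$
whose class belongs to $\underw$. By the definition of $\underw_{F'}$,
every such $g$ occurs. The balls visited by the strand form a walk in
$T$, which may backtrack. This walk is periodic under the power of $g$,
so its two tails converge to the two ends of the axis of $g$. We say
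that the strand \emph{follows} this axis, and call these ends the
\emph{ends} of the strand. Thus every axis is followed by a strand, and
if an end of a strand lies in $T_v$, then a tail of the strand lies in
$U_v$.

\begin{lemma}\label{l:far}
There is an integer $R\geq1$ such that, whenever a strand meets a ball
$B_u$ with $|u|\geq R$, the vertex $u$ has the color of one of the ends
of the strand.
\end{lemma}

\begin{proof}
A strand that misses $B_o$ lies in $U_x$ for a single color $x$, so its
ends and all the balls it meets have color $x$. Only finitely many
strands meet $B_o$. Each of them consists of a tail in $U_x$, a compact
arc, and a tail in $U_y$, where $x$ and $y$ are the (possibly equal)
colors of its ends. Take $R$ greater than the depth of every ball met by
these finitely many compact arcs.
\end{proof}

Fix such an $R$, and put
\[ P=\bigcup_{|v|<R}B_v. \]
This is a ball, since it is made of finitely many balls glued along
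disks in the pattern of a tree. The disks $D_u$ with $|u|=R$ are
disjoint and lie in the sphere $\partial P$. The strands meet $P$ in
finitely many disjoint arcs, which lie in $\partial P$ and meet these
disks exactly in their endpoints. Shrinking each disk $D_u$ to a point
$u$, we obtain a finite \emph{planar} graph $G$. Its vertices are the
vertices of $T$ of depth $R$, and its edges are the arcs.

\begin{lemma}\label{l:walk}
If an axis passes through distinct vertices $p$ and $q$ of depth $R$,
then $G$ contains a walk from $p$ to $q$, each of whose vertices has the
color of $p$ or the color of $q$.
\end{lemma}

\begin{proof}
The ends of the axis lie in $T_p$ and $T_q$. So a strand following it,
suitably oriented, first enters $P$ through $D_p$ and last leaves $P$
through $D_q$. In between, whenever it leaves through a disk $D_u$, it
must return through the same disk, because $D_u$ separates. Its
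successive arcs in $P$ therefore form a walk in $G$ from $p$ to $q$.
Lemma \ref{l:far} gives the assertion about colors.
\end{proof}

Let $G_x$ be the subgraph of $G$ induced by the vertices of color $x$.

\begin{lemma}\label{l:connected}
If $W$ is $2$--connected, then $G_x$ is connected for each color $x$.
\end{lemma}

\begin{proof}
For $v\in T_x$ with $|v|\leq R$, let $S_v$ be the set of vertices of
$T_v$ of depth $R$. We show by downward induction on $|v|$ that $S_v$
lies in one component of $G_x$. The case $v=x$ is the lemma.

If $|v|=R$, then $S_v$ is a single vertex. If $|v|<R$, then $S_v$ is the
union of the sets $S_u$ over the children $u$ of $v$, and by induction
each $S_u$ lies in one component. Suppose that children $u$ and $u'$ are
adjacent in $W_v$. An axis through $u,v,u'$ meets both $S_u$ and
$S_{u'}$, so by Lemma \ref{l:walk} these two sets lie in the same
component of $G_x$. The children of $v$ span a connected subgraph of
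$W_v$, since this subgraph is obtained by deleting just one vertex, the
parent of $v$. Hence all the $S_u$ lie in the same component.
\end{proof}

\section{Examples}\label{s:examples}

\begin{theorem}\label{t:main}
Let $\mathcal{C}$ be any complete system of disks for $H$. If
$W(\underw,\mathcal{C})$ is $2$--connected and non-planar, then
$\underw$ is not virtually geometric.
\end{theorem}

\begin{proof}
Suppose that $\underw$ is virtually geometric, and form the planar graph
$G$ of Section \ref{s:coloring}. By Lemma \ref{l:connected}, contracting
each $G_x$ to a vertex $x$ gives a planar graph whose vertices are the
colors.

Let $x$ and $y$ be adjacent in $W_o$. An axis through $x,o,y$ contains a
vertex of depth $R$ of each of these two colors. By Lemma \ref{l:walk},
some walk in $G$ runs from color $x$ to color $y$ and uses no other
color. One of its edges joins $G_x$ to $G_y$. So the contracted graph
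contains $W_o$. It follows that $W_o$, and hence $W$, is planar, which
is a contradiction.
\end{proof}

Recall that a graph is \emph{$k$--edge-connected} if it stays connected
after the removal of any set of fewer than $k$ edges.

\begin{corollary}[Manning {\cite[Theorem 4.1]{Man}}]\label{c:manning}
Let $\mathcal{C}$ be a complete system of disks for $H$, and let
$k\geq3$. If $W(\underw,\mathcal{C})$ is non-planar and
$k$--edge-connected, and all its vertices have valence $k$, then
$\underw$ is not virtually geometric.
\end{corollary}

\begin{proof}
The graph is connected. If deleting a vertex $z$ left two or more
components, each would be joined to $z$ by at least $k$ edges, and $z$
would have valence at least $2k$. So the graph is $2$--connected, and
Theorem \ref{t:main} applies.
\end{proof}

The hypotheses of Theorem \ref{t:main} persist when edges are added to
the graph. For instance, if $n\geq3$ and all $n^2$ words $x_ix_j$ occur
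cyclically in $\underw$, then $W$ contains a spanning $K_{n,n}$, and so
$\underw$ is not virtually geometric. The two examples of \cite{Man} are
also quick to check. We write $A,B,C$ for the inverses of $a,b,c$.

\begin{corollary}[Manning]
Neither $bbaaccabc$ nor $baabccACBBCA$ is virtually geometric in
$\langle a,b,c\rangle$.
\end{corollary}

\begin{proof}
The first word has Whitehead graph $K_{3,3}$. The graph of the second
contains the spanning cycle $a,B,c,C,b,A$, so it is $2$--connected. Its
vertices $a,b,A,C$ are pairwise adjacent, and each is adjacent to $B$ or
to $c$. Contracting an edge from $B$ to $c$ therefore gives a graph
containing $K_5$.
\end{proof}

\begin{remark}
Connectedness of $W$ would not suffice in Theorem \ref{t:main}. The word
$bbaaccabcbd$ in $\langle a,b,c,d\rangle$ is primitive, because $d$
occurs only once, and hence it is geometric. Its Whitehead graph is
$K_{3,3}$ with two pendant edges attached, which is connected and
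non-planar.
\end{remark}

\end{document}
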